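\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}

\title{Long elastic wires in an arbitrary planar container:\\ the second-order asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the least bending energy $m_L$ of a closed embedded wire of length $L$ in an arbitrary smooth Jordan domain. Its behaviour for large $L$ was known for the disk. We prove that in every such domain
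\[
m_L=\lambda L+c\,L^{4/9}+o(L^{4/9}),
\]
where $\lambda$ is the infimum of the mean square curvature of the Jordan curves in the domain. The coefficient $c$ is positive exactly when the boundary attains this infimum with a linear margin. It is then an explicit multiple of the cube root of the least pressure of the wire on the boundary. For an ellipse, $c>0$ if and only if the ratio of the axes is below a threshold $\rho_c\approx1.1721$.
\end{abstract}

\section{Introduction}

Let $K\subset\R^2$ be a \emph{container}: the compact region bounded by a $C^\infty$ Jordan curve, which we call the \emph{wall}. Convexity is not assumed. A \emph{loop} is an embedded closed $W^{2,2}$ curve $\gamma$ in $K$, and $|\gamma|$ denotes its length. We determine the behaviour as $L\to\infty$ of
\[
m_L:=\inf\{\B(\gamma):\gamma\text{ a loop},\ |\gamma|=L\},\qquad \B(\gamma):=\int_\gamma\kappa^2\,ds .
\]

There is an obvious lower bound, and an obvious curve for a long wire to follow. Let the wall have length $\ell$, arclength $\sigma$ and curvature $k$, and put
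\[
\lambda:=\inf_{\text{loops}}\frac{\B(\gamma)}{|\gamma|},\qquad \lambda_0:=\frac1\ell\int_0^\ell k^2\,d\sigma .
\]
Then $m_L\ge\lambda L$ and $\lambda\le\lambda_0$. In the unit disk $\lambda=\lambda_0=1$, by Chakerian's inequality \cite{Ch}, but in general the wall need not be optimal. Moving it inwards by $\eps a(\sigma)$ changes $\B-\lambda_0|\cdot|$ by $\eps\int Pa\,d\sigma+O(\eps^2)$, where
\[
P:=2\ddot k+k^3+\lambda_0k,\qquad P_0:=\min P,
\]
and dots denote $d/d\sigma$. We call $P$ the \emph{pressure}. Write $u:=\operatorname{dist}(\cdot,\partial K)$ for the \emph{depth}. The wall is \emph{dominant} if there is $\mu>0$ such that
\begin{equation}\label{dominant}
\B(\gamma)\ge\lambda_0|\gamma|+\mu\int_\gamma u\,ds\qquad\text{for every loop }\gamma .
\end{equation}
The variation above shows that $\lambda=\lambda_0$ implies $P_0\ge0$, and that a dominant wall has $\lambda=\lambda_0$ and $P_0\ge\mu>0$.

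\begin{theorem}\label{main}
For every container, as $L\to\infty$,
\[
m_L=\begin{cases}
\lambda_0L+c_KL^{4/9}+o(L^{4/9})&\text{if the wall is dominant},\\
\lambda L+o(L^{4/9})&\text{otherwise}.
\end{cases}
\]
Here, with $S:=\int_0^\pi\sqrt{\sin t}\,dt$ and $c_*:=\frac{32}{15}72^{1/4}$,
\[
c_K:=c_1\Bigl(\frac{P_0}2\Bigr)^{1/3}\Bigl(\frac{2\pi}\ell\Bigr)^{4/9},\qquad
c_1:=\frac95S^{10/9}\Bigl(\frac{5c_*}{8\pi}\Bigr)^{4/9}\approx5.223 .
\]
\end{theorem}

Thus $4/9$ is the largest exponent that a container can produce. It occurs for all containers near a disk (Remark~\ref{neardisk}), and it is absent as soon as $P\le0$ at one point. For ellipses the alternative can be decided completely.

\begin{theorem}\label{ellipse}
Let $K$ be the ellipse with semi-axes $\rho^{1/2}$ and $\rho^{-1/2}$, $\rho\ge1$. The function $\rho\mapsto\lambda_0+6\rho-5\rho^3$ has a single zero $\rho_c\approx1.1721$, and the wall is dominant if and only if $\rho<\rho_c$. In that case
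\[
P_0=\rho^{3/2}(\lambda_0+6\rho-5\rho^3),
\]
and \eqref{dominant} holds for all closed $W^{2,2}$ curves in $K$, embedded or not.
\end{theorem}

\subsection*{Background}

Wires packed in a circular cavity form spirals, in experiments \cite{Bo} and in simulations \cite{Al}. The variational problem was studied in the disk by Dondl, Mugnai and R\"oger \cite{DMR}, and its relaxation has a minimiser in every bounded Lipschitz domain \cite[\S2]{Wo}. For the unit disk Wojtowytsch \cite{Wo} proved $m_L=L+O(\sqrt L)$, and Mugnai \cite{Mu} obtained $m_L=L+c_1L^{4/9}+O(L^{1/3})$. This is the case $P\equiv2$, $\ell=2\pi$ of Theorem~\ref{main}, with a better remainder than ours.

We know of no earlier determination of the large-length asymptotics in any other container. Dayrens, Masnou and Novaga \cite{DMN} minimise $\B$ in general domains with the length left free, and Bartels and Weyer \cite{BW} treat convex domains numerically. Pozzetta \cite{Po} studies the analogue of $\lambda$ for the Willmore energy of confined surfaces, and proposes related problems for plane curves. If $\kappa^2$ is replaced by $|\kappa|$, the wall of every convex container has the least mean value, by a theorem of Lagarias and Richardson \cite{LR}; see also \cite{NP}. For $\kappa^2$ the corresponding statement holds in ellipses with $\rho<\rho_c$ and fails for $\rho>\rho_c$, where $P_0<0$.

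Three ingredients of the proof are due to Mugnai \cite{Mu}: the two model problems of Lemma~\ref{models}, the competitor with localised dips that we adapt in Proposition~\ref{wallupper}, and the choice of a fold on the outer envelope in Proposition~\ref{stretch}. The density in Lemma~\ref{calib} extends an identity used for the disk and the ball in \cite{Ch,MR,Wo,Mu}. There it is nonnegative everywhere. In a general container we have no such sign away from the wall, and no description of the optimal curves. To make up for this we use a closing estimate for arbitrary embedded arcs, minimising invariant measures in the manner of Mather \cite{Ma}, and reconnection at tangential contacts, a device that appears in \cite{DMN}.

\subsection*{Plan}

Section~\ref{s:why} describes the mechanism informally, and Section~\ref{s:not} collects notation and tools. The upper bounds are proved in Section~\ref{s:up} and the lower bound in Section~\ref{s:low}. Section~\ref{s:ell} treats ellipses, and Section~\ref{s:rem} lists what remains open.

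\section{Why the wall decides}\label{s:why}

This section is only a guide, and the proofs do not rely on it.

\subsection{A wire that lines the wall}

If the wall is dominant, a good wire runs along it about $L/\ell$ times. Being embedded, it must turn back on the outer side of the resulting coil. Such a \emph{fold}, of width $\delta$, costs $\delta^{-1}$ and lifts the other strands by $\delta$. A strand lifted over a length $w$ pays $P\delta w$ against the pressure and $\delta^2w^{-3}$ in bending, so at best $P^{3/4}\delta^{5/4}$. Optimising in $\delta$ gives $P^{1/3}(L/\ell)^{4/9}$, and the fold should sit where $P$ is least. For constant $P$ this is the balance found in \cite{Mu}.

\subsection{A wire that leaves the wall}

In any container one can build a loop by doubling an efficient open arc of length $L/2$. What has to be paid for is room to turn at its two ends. The price is
\[
\delta^{-1}+\Pi\,\delta w+\Theta\,\delta^2w^{-3},
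\]
where $\Pi$ is the force of the neighbouring strands on an end and $\Theta$ is the number of strands to be moved. Both are $O(L)$, which gives $O(L^{4/9})$.

Suppose that an efficient wire spends a positive fraction of its length in the interior. If its strands are spread out there, one can arrange $\Theta=o(L)$. Otherwise a positive fraction of them pass through one point. Cutting there yields optimal loops of bounded length, and these have free space on both sides. In either case the term $L^{4/9}$ disappears.

\section{Notation}\label{s:not}

Curves are of class $W^{2,2}$ and parametrised by arclength $s$, with tangent $\tau$, normal $\nu$ and $\tau'=\kappa\nu$. An \emph{arc} is an embedded curve in $K$ defined on a compact interval. The \emph{excess}
\[
\Lambda(\gamma):=\B(\gamma)-\lambda|\gamma|
\]
is nonnegative on loops, but may be negative on arcs. Positive constants $c,C$ depend on $K$ and on any parameters indicated.

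For a displacement $\xi(s)$ with $|\xi'|\le\frac12$ we have $\B(\gamma+\xi)=\int\det(\tau+\xi',\kappa\nu+\xi'')^2|\tau+\xi'|^{-5}ds$. Hence
\begin{equation}\label{variation}
\begin{gathered}
\Lambda(\gamma+\xi)=\Lambda(\gamma)+\Lambda'[\xi]+O\Bigl(\int|\xi''|^2+(1+\kappa^2)|\xi'|^2\Bigr),\\
\Lambda'[\xi]:=\int2\kappa\langle\xi'',\nu\rangle-(3\kappa^2+\lambda)\langle\xi',\tau\rangle .
\end{gathered}
\end{equation}
For a vector field $Y$ we write $\Lambda'[Y]:=\Lambda'[Y\circ\gamma]$. Its modulus is at most $C\|Y\|_{C^2}\int(1+\kappa^2)$.

\subsection{The wall frame}

Let $\bt$ be the positively oriented unit tangent of the wall and $\bn$ its inner normal. Fix $\eta_0>0$ such that $\sigma$ and the signed depth $u$ are coordinates on $\{|u|\le2\eta_0\}$. The \emph{collar} is $\{0\le u\le\eta_0\}$. There we write $\tau=\cos\psi\,\bt+\sin\psi\,\bn$, so that
\[
u'=\sin\psi,\qquad\sigma'=\frac{\cos\psi}{1-ku},\qquad\kappa=\psi'+k\sigma' .
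\]
The deviation of a curve from the wall is measured by
\[
\Q:=(\psi')^2+\sin^2\psi+u\ \text{ in the collar},\qquad\Q:=1+\kappa^2\ \text{ elsewhere}.
\]

\begin{lemma}\label{calib}
For each $\eps\in(0,\frac12]$ there is a smooth vector field $X$ on $K$ such that the density $\D:=\kappa^2-\lambda_0-\langle X,\tau\rangle'$ vanishes along the wall and satisfies, along every curve,
\begin{align}
\D&\ge(1-\eps)(\psi')^2+Pu+\sin^2\psi-C_\eps u^2&&\text{in the collar},\label{Dcollar}\\
\Q&\le2\D+C_\eps u&&\text{everywhere}.\label{Dglobal}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi(\sigma)$ be a periodic primitive of $k^2-\lambda_0$. In the collar put
\[
X:=(\varphi-2\dot ku)\,\bt+(2k-\beta u)\,\bn
\]
with a constant $\beta>0$, and extend $X$ smoothly to $K$. Differentiating and using $\sigma'-\cos\psi=ku\sigma'$ gives
\begin{equation}\label{Dexact}
\begin{aligned}
\D={}&(\psi')^2+(\beta-\lambda_0)\sin^2\psi
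+u\sigma'\bigl[(2\ddot k+\lambda_0k)\cos\psi+k^3\sigma'-2k\dot k\sin\psi\bigr]\\
&+\psi'\bigl[(\varphi-2\dot ku)\sin\psi+(2k^2\sigma'+\beta\cos\psi)u\bigr].
\end{aligned}
\end{equation}
The third term is $Pu+O(u^2+u|\sin\psi|)$. The last is bounded in modulus by $\eps(\psi')^2+C\eps^{-1}(\sin^2\psi+(1+\beta)^2u^2)$. These constants do not depend on $\beta$, so a large $\beta$ gives \eqref{Dcollar}. Outside the collar $\D\ge\frac12\kappa^2-C_\eps$ and $u\ge\eta_0$. Together these give \eqref{Dglobal}.
\end{proof}

On a closed curve $\int\D=\B-\lambda_0|\cdot|$. On an arc the two sides differ by at most $2\max|X|$.

\begin{remark}\label{neardisk}
In the unit disk the choice $\beta=2$, $\varphi=0$ gives $X=-2x$ and $\D\ge1-|x|^2$. Let the wall be close to the unit circle in $C^\infty$, and keep $\beta=2$. Then $\varphi$ and $\dot k$ are small, and \eqref{Dexact} gives $\D\ge u$ up to a fixed small depth. We may take $X$ to be $C^1$-close to $-2x$, so that $\D\ge c$ at greater depths. Such a wall is therefore dominant.
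\end{remark}

\subsection{Two model problems}

\begin{lemma}[{\cite[\S\S4--5]{Mu}}]\label{models}
\textup{(a)} The curve $\vartheta\mapsto S^{-1}\bigl(-2\sqrt{\sin\vartheta},\int_0^\vartheta\sqrt{\sin t}\,dt\bigr)$, $0\le\vartheta\le\pi$, joins $(0,0)$ to $(0,1)$ within $[-1,0]\times[0,1]$. It has opposite horizontal end tangents, bounded curvature and energy $S^2$.

\textup{(b)} Let $p,\delta>0$, and let $f\ge0$ belong to $W^{2,2}(I)$. If $f\ge\delta$ at a point whose distance from $\partial I$ is at least $(144\delta/p)^{1/4}$, then
\[
\int_I pf+(f'')^2\ge c_*(p/2)^{3/4}\delta^{5/4}.
\]
Equality holds for an even, compactly supported $C^2$ profile that decreases from its maximum $\delta$.
\end{lemma}

\begin{proof}
In (a), $|\kappa|=S\sqrt{\sin\vartheta}$ and $\B=\int|\kappa|\,d\vartheta$. In (b), rescale to $p=2$ and $\delta=1$, with the given point at $0$. Put $q=72^{1/4}$, $t=(q-|s|)_+$ and $v=t^3(4q-3t)/72$. Then $\int2v+(v'')^2=c_*$. The distribution $1+v''''$ is a nonnegative measure carried by $\{0\}\cup\{v=0\}$, where $f\ge v$. Convexity of the functional gives the claim.
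\end{proof}

The two costs are balanced by the elementary formula
\begin{equation}\label{trade}
\min_{\delta>0}\Bigl(\frac{S^2}\delta+n\,c_*(p/2)^{3/4}\delta^{5/4}\Bigr)=c_1(p/2)^{1/3}(2\pi n)^{4/9}.
\end{equation}

\subsection{Shrinking and doubling}

The following substitute for a homothety is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{contract}
There is a smooth vector field $Z$ near $K$ that points strictly inwards along the wall and satisfies $\langle DZ\,v,v\rangle\le-|v|^2$ on $K$.
\end{lemma}

For each positive time, the flow of $Z$ carries a neighbourhood of $K$ into the interior of $K$. Hence loops and arcs can be made interior, and then smooth, with arbitrarily small changes of length and energy. Along the flow $\log|\gamma|$ decreases at rate at least $1$, while $\log(\B(\gamma)+|\gamma|)$ changes at a bounded rate. Flowing until the length is $L$, we find
\begin{equation}\label{shrink}
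m_L-\lambda L\le\Lambda(\gamma)+C(|\gamma|-L)
\end{equation}
for every loop with $L\le|\gamma|\le2L$ and $\Lambda(\gamma)\le L$.

A \emph{drop} at an end $x$ of an arc $J$ is a curve in $K$ that leaves $x$ along the outward tangent of $J$, returns to $x$ with the opposite tangent, and is otherwise injective and disjoint from $J$. By scaling a fixed shape, there is a drop of energy at most $C/\varrho$ and length at most $C\varrho$ whenever $K\setminus J$ contains an open disk of radius $\varrho$ tangent to $J$ at $x$. The same holds if $K\setminus J$ contains the open half-disk of radius $\varrho$ centred at $x$ and lying ahead of the end.

Suppose that $J$ has disjoint drops at its two ends. Near each end the drop has a left and a right branch. Form a closed curve from the drops and two copies of $J$, one of which joins the two left branches. Move everything into the interior of $K$. Then push that copy slightly to the left along a smooth transversal field, letting the displacement die out on the left branches. The result is a loop, the \emph{double} of $J$. Up to an arbitrarily small error, its length and excess are twice those of $J$ plus those of the drops.

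\section{The upper bound}\label{s:up}

\subsection{The competitor along the wall}

\begin{proposition}\label{wallupper}
If $\lambda=\lambda_0$, then $m_L\le\lambda L+(c_K+o(1))L^{4/9}$. This includes the case $P_0=c_K=0$.
\end{proposition}

\begin{proof}
Let $P$ attain its minimum at $\sigma=0$, and fix $p>P_0$. Insert a short plateau at the top of the optimal profile of height $1$ in Lemma~\ref{models}(b). This gives $v\in C^{1,1}(\R;[0,1])$, equal to $1$ near $0$ and positive exactly on an interval $(-b,b)$, with
\[
\int P_0v+(v'')^2\le c_*(p/2)^{3/4}.
\]
Let $\delta\asymp L^{-4/9}$ be optimal in \eqref{trade} for $n=L/\ell$. Let $f$ be the $\ell$-periodic extension of $\delta v(\sigma\delta^{-1/4})$. On the closed graph $u=f(\sigma)$ we have $\sin\psi=O(\delta^{3/4})$ and $\psi'=\ddot f+O(\delta^{3/2})$, and both vanish off the support of $f$. By \eqref{Dexact} this graph has excess at most $(c_*(p/2)^{3/4}+o(1))\delta^{5/4}$. Its length is $\ell+o(1)$.

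Let $J$ be the spiral
\[
u=f(\sigma)+\eps\zeta(\sigma),\qquad b\delta^{1/4}\le\sigma\le(j+\tfrac12)\ell .
\]
Here $j$ is an integer, $\zeta$ increases strictly from $0$ to $1$ with zero derivative at both ends, and $\eps>0$ is as small as we like once $L$ is fixed. At the inner end of $J$ there is a free tangent disk of fixed radius, and so a drop of bounded energy.

The outer drop follows the wall back to $\sigma=0$. It then makes the turn of Lemma~\ref{models}(a), scaled by $\delta$ in the coordinates $(\sigma,u)$, and returns along $u=f(\sigma)$. Since $f=\delta$ on $[-\delta,0]$, this drop lies in $\{u\le f\}$, which $J$ meets only at its end. The chart is an isometry to first order at the origin, so the drop has energy $(1+o(1))S^2/\delta$.

Choose $j$ so that the double of $J$ has length in $[L,L+C]$. Then $2j=(1+o(1))L/\ell$. Apply \eqref{shrink} and \eqref{trade}, and let $p\downarrow P_0$.
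\end{proof}

\subsection{Closing an arbitrary arc}

An arc has \emph{$\eta$-flat ends} if its two terminal subarcs $G_1,G_2$ of length $\eta$ have energy at most $10^{-4}/\eta$. The tangent then turns by at most $1/100$ along each of them.

\begin{proposition}\label{closing}
Let $\eta,\eps,h\in(0,1)$. Let $J$ be a smooth arc of length $T$ with $\eta$-flat ends and $\Lambda(J)\le T^{4/9}$.

\textup{(a)} If $T\ge T_0(\eta)$, there is a loop $\gamma$ with
\[
\Lambda(\gamma)+\bigl||\gamma|-2T\bigr|\le2\Lambda(J)+C_\eta T^{4/9}.
\]

\textup{(b)} Suppose also that $G_1\cup G_2\subset\{u\ge\eta\}$, and that the part of $J$ within distance $h$ of $G_1\cup G_2$ has length at most $\eps^9T$. If $T\ge T_0(\eta,\eps,h)$, the last term can be replaced by $C_\eta\eps T^{4/9}$.
\end{proposition}

\begin{corollary}\label{arcs}
Every arc $J$ satisfies $\Lambda(J)\ge-C(1+|J|^{4/9})$.
\end{corollary}

We prove (a), then the corollary, then (b).

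\begin{proof}[Proof of Proposition~\ref{closing}\textup{(a)}]
\emph{Two boxes.} Choose $z_i$ in the middle half of $G_i$ with $|z_1-z_2|\ge\eta/5$. Choose a unit vector $e_i$ at an angle of at least $\pi/4$ from the tangent line at $z_i$. If $z_i$ is in the collar, we can also take $e_i$ within $\pi/4$ of $\bn$. Use the affine coordinates $z_i+x\tau(z_i)+ye_i$, and let $Q_i=\{|x|,|y|\le r\}$ with $r=r(\eta)$ small. The boxes are disjoint, and $G_i$ crosses $Q_i$ as a graph of slope at most $1/10$. A point of $K\cap Q_i$ moved by $te_i$, $0\le t\le r$, stays in $K$ and has depth at least $t/2$.

\emph{Making room.} On $Q_i$ let $\omega$ equal $0$, $\frac12$ and $1$ below, on and above the graph. Since $J$ is embedded, $\omega$ is locally constant along $J$ inside $Q_i$. Let $\chi\in C_c^\infty(\operatorname{int}Q_i;[0,1])$ equal $1$ near the part of the graph with $|x|\le r/2$. Fix $\phi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. For $|x_0|\le r/4$ and $\delta\ll w\ll r$, displace $J$ by
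\[
\xi:=\delta\,\omega\chi\,\phi\bigl((x-x_0)/w\bigr)\,e_i .
\]
If $\delta\|\chi\|_{C^1}$ is small, $\mathrm{id}+\xi$ is strictly increasing on each line $x=\text{const}$. So $J+\xi$ is an arc. Near $x_0$, the image of $G_i$ has an empty band of height $\delta/2$ on each side. Discard the terminal part of $G_i$ beyond $x_0$. A half-disk of radius $c\delta$ ahead of the new end is then free, and it contains a drop of energy $C/\delta$. Do this in both boxes, and let $\gamma$ be the double.

\emph{Averaging.} The displacement vanishes unless $|x-x_0|\le w$, and
\[
|\xi'|\le C_\chi\frac\delta w,\qquad|\xi''|\le C\frac{\delta\chi}{w^2}+C_\chi\frac\delta w(1+|\kappa|).
\]
Here and below $C_\chi$ depends only on $\eta$ and $\|\chi\|_{C^2}$. Choose $x_0$ at random, with a fixed smooth density $a$ supported in $[-r/4,r/4]$. A given point satisfies $|x-x_0|\le w$ with probability at most $C_\eta w$. The mean of $\xi$ is $\delta w\,\omega\chi a_we_i$, where $a_w(x)=\int a(x-wt)\phi(t)\,dt$ is bounded in $C^2$ uniformly in $w$.

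We estimate the change of excess by \eqref{variation}. After an integration by parts, the change of length is at most $2\delta+\int(|\kappa||\xi|+|\xi'|^2)$ in modulus. Take means and use $\int_J(1+\kappa^2)\le CT$. For some choice of the two points $x_0$ we obtain
\begin{equation}\label{room}
\Lambda(\gamma)+\bigl||\gamma|-2T\bigr|\le2\Lambda(J)+C_\eta\Bigl(\frac1\delta+\delta w(T+\Pi)+\frac{\delta^2\Theta}{w^3}\Bigr)+C_\chi\frac{\delta^2T}w,
\end{equation}
where, summing over the two boxes,
\[
\Pi:=\sum\bigl|\Lambda'[\omega\chi a_we_i]\bigr|,\qquad\Theta:=\sum\int_J\chi^2 .
\]
Take for $\chi$ a fixed cutoff $\chi_0$ equal to $1$ on $\{|x|,|y|\le3r/4\}$. Then $\Pi+\Theta\le C_\eta T$, and the choice $\delta=T^{-4/9}$, $w=T^{-1/9}$ proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{arcs}]
We may take $J$ smooth with $\Lambda(J)<0$. Fix $\eta$ with $\lambda\eta^2\le10^{-4}$. Removing a terminal subarc of length $\eta$ and energy above $10^{-4}/\eta$ lowers the excess. After finitely many removals, either the arc is shorter than $T_0(\eta)$, and its excess is at least $-\lambda T_0(\eta)$, or (a) applies. In the second case use $\Lambda(\gamma)\ge0$.
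\end{proof}

\begin{proof}[Proof of Proposition~\ref{closing}\textup{(b)}]
The boxes now lie in the interior of $K$. Let $\chi$ be the product of $\chi_0$ and a cutoff that equals $1$ near $G_i$ and is supported within distance $h$ of it, with $\|\chi\|_{C^2}\le C_{\eta,h}$. Then $\Theta\le2\eps^9T$. We show that narrowing the cutoff hardly changes $\Pi$.

The field $Y:=\omega(\chi_0-\chi)a_we_i$ vanishes near the graph. It is therefore smooth, with $\|Y\|_{C^2}\le C_{\eta,h}$ and support in the interior of $K$. For small $t>0$ both curves $J\pm tY$ are arcs, so Corollary~\ref{arcs} and \eqref{variation} give
\[
t\,|\Lambda'[Y]|\le CT^{4/9}+C_{\eta,h}t^2T .
\]
Taking $t=T^{-5/18}$ shows that $|\Lambda'[Y]|\le T$ for large $T$. Hence $\Pi\le C_\eta T$, with a constant independent of $h$. Now put $\delta=\eps^{-1}T^{-4/9}$ and $w=\eps^2T^{-1/9}$ in \eqref{room}.
\end{proof}

\subsection{Optimal loops of bounded length}

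\begin{proposition}\label{short}
Suppose that there are loops $\gamma_n$ of bounded length with $\Lambda(\gamma_n)\to0$, each reaching a fixed depth $\eta>0$. Then $m_L\le\lambda L+C$ for large $L$.
\end{proposition}

\begin{proof}
We may take the $\gamma_n$ smooth and interior. Their energies are bounded, so their lengths are bounded below by $\B(\gamma_n)|\gamma_n|\ge4\pi^2$.

\emph{There is room on both sides.} The tangents of $\Gamma:=\gamma_n\cup\partial K$ are uniformly H\"older continuous in arclength. Since $\Gamma$ has no crossings, its tangent lines at nearby points are nearly parallel. So there is $r>0$, independent of $n$, with the following property. Every point of $\Gamma$ within distance $r$ of $x\in\Gamma$ lies on a subarc that is a graph of slope at most $1/10$ over the interval $[-r,r]$ of the tangent line at $x$.

Fix $\varrho\ll\min(r,\eta,\eta_0)$, and suppose that a component $U$ of $\operatorname{int}K\setminus\gamma_n$ contains no disk of radius $\varrho$. Then the normal ray from $x\in\gamma_n$ into $U$ meets $\Gamma$ within distance $4\varrho$. Otherwise the disk of radius $\varrho$ centred on the ray at distance $2\varrho$ would contain a point of $\Gamma$, and the graph through that point would cross the ray.

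Let $\iota(x)\ne x$ be the first intersection. By transversality $\iota\colon\gamma_n\to\partial U$ is continuous. With $\partial U$ oriented as a boundary, the tangents at $x$ and $\iota(x)$ are nearly opposite. When $x$ advances by a length between $r/4$ and $r/2$, the point $\iota(x)$ stays on one graph and within $4\varrho$ of $x$, so it recedes. Thus $\iota$ has negative degree. A self-map of a circle of negative degree has a fixed point, so $\iota$ maps $\gamma_n$ into the wall. This forces $u\le4\varrho<\eta$ on $\gamma_n$, a contradiction.

\emph{Coiling.} Both components therefore contain disks of radius $\varrho$. Move their centres within the connected set $\{u\ge\varrho\}$ until the disks first touch $\gamma_n$, the outer one at $\gamma_n(s_1)$ and the inner one at $\gamma_n(s_2)$. Let $\nu$ point inwards, and let
\[
J:=\gamma_n+\eps\zeta\nu\qquad\text{on }[s_1,\,s_2+j|\gamma_n|],
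\]
with $\zeta$ and $\eps$ as in Proposition~\ref{wallupper}. The outer disk, and the inner disk with its radius reduced by $\eps$, are free and tangent to $J$ at its ends. So the double of $J$ has excess at most $2j\Lambda(\gamma_n)+C$. Given $L$, choose $n$ with $L\Lambda(\gamma_n)\le1$, and then $j$ so that the double has length in $[L,L+C]$. Conclude by \eqref{shrink}.
\end{proof}

\subsection{Minimising sequences that leave the wall}

A sequence of loops is \emph{detached} if
\[
\frac{\B(\gamma_n)}{|\gamma_n|}\to\lambda\qquad\text{and}\qquad\liminf_n\frac1{|\gamma_n|}\int_{\gamma_n}u\,ds>0 .
\]

\begin{proposition}\label{detached}
If there is a detached sequence, then $m_L=\lambda L+o(L^{4/9})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{short} we may assume that $|\gamma_n|\to\infty$. We take the $\gamma_n$ smooth.

\emph{A stationary limit.} Consider pairs $(\alpha,e)$, where $\alpha\colon\R\to K$ is a unit-speed $C^1$ curve and $e$ is a nonnegative Radon measure on $\R$. With $C^1_{\rm loc}$ and vague convergence they form a Polish space, on which $\R$ acts by shifts. Shift the pair $(\gamma_n,\kappa_n^2\,ds)$ by a uniformly distributed parameter. The mean of $e([-j,j])$ is then $O(j)$, and $e$ controls the $C^{1,1/2}$ norm of the curve. So the laws are tight. A limit law is shift-invariant, with $\E\,e([0,1])\le\lambda$ and $\E\,u(\alpha(0))>0$.

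Every pair in the support of this law is a limit of shifts of a subsequence of the $\gamma_n$. These \emph{approximants} are eventually embedded on each compact interval. In particular $\alpha\in W^{2,2}_{\rm loc}$, and Corollary~\ref{arcs} gives
\begin{equation}\label{elower}
e([0,T])-\lambda T\ge-CT^{4/9}\qquad(T\ge1).
\end{equation}
We now use the ergodic decomposition and Birkhoff's theorem for flows \cite[Ch.~10]{Ka}. By \eqref{elower}, almost every ergodic component has $\E\,e([0,1])\ge\lambda$, and hence equality. From now on we work with one such component, carried by the support above, for which $\E\,u(\alpha(0))>0$. Let $\mathfrak m$ be the law of $\alpha(0)$.

\emph{Case 1: $\mathfrak m$ vanishes on every $C^1$ arc in the interior of $K$.} Call a time $t$ \emph{good} if $u(\alpha(t))>3\eta$ and $e([t-\eta,t+\eta])<10^{-4}/\eta$. Fix $\eta$ so small that $0$ is good with positive probability. Given a small $\eps>0$, choose $R$ such that $[0,R]$ contains a good time with probability at least $1-\eps$.

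The compact set $\alpha([-\eta,R+\eta])\cap\{u\ge\eta\}$ is $\mathfrak m$-null. Choose $h>0$ such that its closed $2h$-neighbourhood has measure below $\eps^9/8$ with probability at least $1-\eps$. Almost surely, the normalised occupation measures of $\alpha$ on $[0,T]$ and on $[R-T,R]$ converge weakly to $\mathfrak m$ as $T\to\infty$. By stationarity, for all large $T$ the following hold together with probability at least $1-5\eps$:
\begin{itemize}
\item there are good times $t_1\in[0,R]$ and $t_2\in[T-R,T]$;
\item during $[0,T]$, the curve spends time at most $\eps^9T/2$ within distance $2h$ of $\alpha([t_1,t_1+\eta]\cup[t_2-\eta,t_2])$.
\end{itemize}
The variable $e([0,T])-\lambda T$ has mean zero and obeys \eqref{elower}. It is therefore at most $C\eps T^{4/9}$ for some pair with these two properties.

Restrict a close approximant of that pair to $[t_1,t_2]$. The resulting arc $J$ has $\Lambda(J)\le C\eps T^{4/9}+2\lambda R+1$ and satisfies the hypotheses of Proposition~\ref{closing}(b). Thus for every large $T$ there is a loop with
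\[
\Lambda(\gamma)+\bigl||\gamma|-2T\bigr|\le C_\eta\eps T^{4/9}.
\]
Take $2T=L+C_\eta\eps L^{4/9}$ and apply \eqref{shrink}. Since $\eta$ does not depend on $\eps$, this proves the proposition in Case~1.

\emph{Case 2: $\mathfrak m(\Gamma)>0$ for some interior $C^1$ arc $\Gamma$.} By the area formula,
\[
\mathfrak m(\Gamma)=\int_\Gamma\E\,\#\{t\in[0,1]:\alpha(t)=z\}\,d\mathcal H^1(z).
\]
So some interior point $z$ is visited with positive probability. The visits of a given $\alpha$ are isolated in time. Their tangents are parallel, because the approximants are embedded. Fix a half-open half-circle of directions in which $z$ is visited with positive probability. By ergodicity, the visits with such a direction almost surely form a doubly infinite sequence $(t_j)$, and they all have the same tangent. Put
\[
\Lambda_j:=e((t_j,t_{j+1}])-\lambda(t_{j+1}-t_j).
\]
We claim that for each $\eps>0$ there is a nonempty finite family of loops, each passing within $\eps$ of $z$, with total length at most $t_{j+1}-t_j+\eps$ and total excess at most $\Lambda_j+\eps$.

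Take coordinates centred at $z$, with the $x$-axis along $\alpha'(t_j)$. Let there be $q+1$ visits to $z$ during $[t_j,t_{j+1}]$, in either direction. For small $r$ the corresponding strands cross the square $[-2r,2r]^2$ as graphs, and the rest of $\alpha([t_j,t_{j+1}])$ avoids the square. As $r\to0$, these $W^{2,2}$ graphs have height $o(r^{3/2})$ and slope $o(r^{1/2})$. Their parts over $[r,2r]$ have $e$-measure $o(1)$.

For a close enough approximant the same bounds hold, and the graphs are disjoint: $g_0<\dots<g_q$. Keep the approximant from $x=2r$ on the first visit to $x=r$ on the last. Delete from the intermediate visits the parts over $(r,2r)$. This leaves $q$ loose ends on each of the lines $x=r$ and $x=2r$. Join them in order of height by the graphs $(1-\zeta)g_i+\zeta g_{i'}$, where $\zeta$ is one smooth step from $0$ to $1$, rescaled to $[r,2r]$. The new graphs are disjoint, and their energy is at most
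\[
C\sum_i\int_r^{2r}\bigl((g_i'')^2+r^{-2}(g_i')^2+r^{-4}g_i^2\bigr)\,dx=o(1).
\]
The part that was kept has energy at most $e((t_j,t_{j+1}])+o(1)$. This proves the claim.

Loops have nonnegative excess, so $\Lambda_j\ge0$. The stationary process equal to $\Lambda_j/(t_{j+1}-t_j)$ on $(t_j,t_{j+1}]$ is thus nonnegative. Its average over $(t_0,t_j]$ tends to zero, because $e((0,t])/t\to\lambda$. Hence $\Lambda_j=0$ almost surely. For one such pair $(\alpha,e)$, the claim supplies the loops required in Proposition~\ref{short}.
\end{proof}

\subsection{A wall that is not dominant}

If \eqref{dominant} fails for every $\mu$, the offending loops might still leave the wall only rarely. The next result replaces them by loops that leave it for a fixed fraction of their length.

\begin{proposition}\label{alternative}
If the wall is not dominant, then either there is a detached sequence, or $\lambda=\lambda_0$ and $P_0=0$.
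\end{proposition}

\begin{proof}
Let $\D$ be given by Lemma~\ref{calib} with parameter $\frac12$. By \eqref{Dglobal}, $\D\ge-Cu$. So if $\lambda<\lambda_0$, every minimising sequence for $\lambda$ is detached. Assume from now on that $\lambda=\lambda_0$ and $P_0>0$.

\emph{Step 1: systems.} Consider curves in $K$ whose two ends lie on the wall and are tangent to it. An end has sign $\pm1$ if its outward tangent is $\pm\bt$. The \emph{index} of the curve is the sum of its two signs. A \emph{system} $\Sigma$ is a loop, or one such curve of index $0$, or a pair of such curves of indices $2$ and $-2$. We require that it have no multiple points, except that two ends of opposite signs may coincide.

A system can be completed to at most two loops. Join coincident ends directly. Pair the other ends so that the positively oriented wall intervals from each positive end to its negative partner are disjoint or nested; to do so, start with a positive end that is directly followed by a negative one. Connect each pair by a graph over its interval, tangent to the wall at the ends and running slightly outside $K$. For nested intervals, let the graph over the larger one run further out. Then flow briefly along $Z$. Since $\D$ and $u$ vanish on the wall, the totals of $\int\D$ and $\int u$ change arbitrarily little. The length grows by at most $2\ell+1$.

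\emph{Step 2: pushing towards the wall.} Fix five disjoint closed intervals of the wall. For any system, one of them contains no end. To each interval attach a field $Y=-a(\sigma)f(u)\bn$. Here $a\ge0$ is a nonzero bump supported in the middle third of the interval, and $f$ is a cutoff supported in $(-\eta_0,\eta_0)$ and equal to $1$ near $0$. We claim that on every system
\begin{equation}\label{push}
\Lambda'[Y]\le-c|\Sigma|+C+C\int_\Sigma\Q .
\end{equation}
The integrand of $\Lambda'[Y]$ is a quadratic polynomial in $\kappa$ with coefficients smooth in $(\gamma,\tau)$, and it is unchanged by reversing the curve. In the collar it therefore equals $b(\sigma)+O(\sqrt\Q+\Q)$, where $b$ is its value along the wall. The mean of $b$ is $\bar b=-\ell^{-1}\int Pa<0$. Write $b=\bar b+\dot g$ with $g$ periodic. For the same reason, $\langle g(\sigma)f(u)\bt,\tau\rangle'=\dot g+O(\sqrt\Q+\Q)$. So the integrand is
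\[
\bar b+\langle gf\,\bt,\tau\rangle'+O(\sqrt\Q+\Q).
\]
This also holds outside the collar, where $\Q\ge1$. Integration and Young's inequality give \eqref{push}.

\emph{Step 3: splitting.} For small $t,\eps>0$ put
\[
\F(\Sigma):=\frac1{|\Sigma|}\int_\Sigma(\D-tu)+\eps|\Sigma|,\qquad\bar u:=\frac1{|\Sigma|}\int_\Sigma u .
\]
The functional $\F$ is bounded below. Since the wall is not dominant, for each $t$ we can fix $\eps$ so that $\F<0$ on some loop. If $\F(\Sigma)<0$, then \eqref{Dglobal} gives
\[
\int_\Sigma\Q+\Bigl|\int_\Sigma(\D-tu)\Bigr|+\eps|\Sigma|^2\le C\int_\Sigma u .
\]
Move such a system by the flow of a field $Y$ whose interval contains no end. The derivatives of $|\Sigma|$ and $\int u$ are $O(|\Sigma|)$. By \eqref{push}, the derivative of $\F$ is at most $-c+C(|\Sigma|^{-1}+\bar u+t)$. So there is $c_2>0$, independent of $t$ and $\eps$, such that for small $t$ this derivative is at most $-c/2$ whenever
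\begin{equation}\label{shallow}
|\Sigma|^{-1}+\bar u\le c_2 .
\end{equation}

Suppose that every system with $\F<0$ satisfied \eqref{shallow}. Then $\F$ decreases at a fixed rate along the flow, for as long as the system stays in $K$. So at some finite time, possibly zero, the system touches the wall in the support of $a$. Cut it at a contact point. This creates two ends of opposite signs, at distance at least $c$ from all earlier ends.

Such a cut turns a loop into a curve of index $0$. It turns a curve of index $0$ into a pair of indices $\pm2$, or into two curves of index $0$. It turns a pair into a pair and a curve of index $0$. After at most three rounds of flowing and cutting, therefore, the current system $\Sigma$ falls into two systems $\Sigma_1,\Sigma_2$ of lengths at least $c$. The length-weighted mean of $\F(\Sigma_1)$ and $\F(\Sigma_2)$ is
\[
\F(\Sigma)-2\eps\frac{|\Sigma_1||\Sigma_2|}{|\Sigma|}\le\F(\Sigma)-c\eps .
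\]
Repeating this with the better of the two contradicts the lower bound on $\F$.

\emph{Step 4: conclusion.} Hence some system has $\F<0$ and violates \eqref{shallow}. For $t\le P_0/2$, \eqref{Dcollar} gives $\D\ge tu$ up to a fixed depth, so this system must reach that depth. It follows that $\int u\ge c$. For a curve with ends on the wall this is clear. For a loop, note that $4\pi^2/|\Sigma|\le\B\le C|\Sigma|$ bounds the length from below. Together with the failure of \eqref{shallow}, we get $\int u\ge c(1+|\Sigma|)$.

Complete the system as in Step 1. The resulting loops have nonnegative excesses, with sum at most $2t\int_\Sigma u$. One of them, $\gamma$, has $\int_\gamma u\ge\frac13\int_\Sigma u$. Its mean depth is at least $c$, and $\Lambda(\gamma)\le Ct|\gamma|$. Letting $t\to0$ gives a detached sequence.
\end{proof}

\section{The lower bound}\label{s:low}

In this section the wall is dominant, so $\lambda=\lambda_0$ and $P_0>0$. We first bound the cost of one long visit to the collar. We then show that the rest of the wire, where $\D$ may be negative, cannot offset this cost.

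\subsection{The cost of one stretch}

Fix $\eta\in(0,\eta_0]$. A \emph{stretch} is a loop in $\{u\le\eta\}$, or an arc in $\{u\le\eta\}$ with both ends at depth $\eta$. For a curve $A$ in the collar put
\[
E(A):=\int_A(\psi')^2+P_0u+\sin^2\psi .
\]

\begin{proposition}\label{stretch}
Stretches $A$ of length $l$ satisfy $E(A)\ge(c_K-o(1))\,l^{4/9}$, uniformly as $l\to\infty$.
\end{proposition}

\begin{proof}
We may assume $E(A)\le c_Kl^{4/9}$. Fix a small $\theta>0$ and cut $A$ into pieces of length $\ell/\theta$, ignoring the remainder. Call a piece \emph{quiet} if $E\le l^{-1/3}$ on it. All but $O(l^{7/9})$ pieces are quiet. On quiet pieces $u$ and $\sin\psi$ are uniformly $o(1)$, so each is a graph over a $\sigma$-interval of length $\ell/\theta+o(1)$.

\emph{A fold on the envelope.} Let $\underline u(\sigma)$ be the least depth at which $A$ meets the normal segment at $\sigma$. This function is lower semicontinuous and uniformly $o(1)$. Its graph, the \emph{envelope}, therefore contains no end of $A$.

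Suppose that $\cos\psi\ne0$ at every point of the envelope. Near such a point the embedded curve $A$ is a single graph $u=f(\sigma)$. Since $\underline u\le f$ and $\underline u$ is lower semicontinuous, $\underline u$ is continuous there, and so it equals $f$ nearby. The envelope is then a closed curve contained in $A$, and hence all of $A$. This is impossible, as a quiet piece winds more than once. So there is a point $z$ of the envelope, at $\sigma=\sigma_0$ say, where $|\sin\psi|=1$.

Let $F$ be the maximal subarc through $z$ on which $|\sin\psi|\ge\sin\theta$, and let $\delta:=\max_Fu$. The depth is strictly monotone along $F$, and $F$ meets no quiet piece.

\emph{Every turn clears the fold.} A \emph{turn} is a part of a quiet piece that is a graph $u=f(\sigma)$ over $[\sigma_0-\ell/2,\sigma_0+\ell/2]$, modulo $\ell$. There are at least $(1-2\theta-o(1))\,l/\ell$ turns, and they do not overlap. Each has $f(\sigma_0)>u(z)$.

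Follow $F$ from $z$ in the direction of increasing depth. It cannot cross a turn. So while $|\sigma-\sigma_0|\le\ell/4$ it satisfies $u<f(\sigma)=o(1)$, and since $|u'|\ge\sin\theta$ it has travelled only a length $o(1)$. Thus $F$ stays in that range up to its deepest point, which lies at some $\sigma_1=\sigma_0+o(1)$. Moreover $\delta<f(\sigma_1)=o(1)$ for every turn. As $|u''|\le|\psi'|$, Lemma~\ref{models}(b) gives $E\ge c_*(P_0/2)^{3/4}\delta^{5/4}$ on each turn.

\emph{The cost of the fold.} Since $\delta<\eta$, the arc $F$ contains no end of $A$. So $|\sin\psi|=\sin\theta$ at both ends of $F$, while $|\sin\psi|=1$ at $z$. By Cauchy--Schwarz,
\[
(S-2\theta)^2\le\Bigl(\int_F|\psi'|\sqrt{|\sin\psi|}\Bigr)^2\le\int_F(\psi')^2\int_F|u'|\le\delta\,E(F).
\]
Add the costs of $F$ and of the turns, apply \eqref{trade}, and let $\theta\to0$.
\end{proof}

\subsection{Assembly}

\begin{proposition}\label{lower}
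If the wall is dominant, then $m_L\ge\lambda L+(c_K-o(1))L^{4/9}$.
\end{proposition}

\begin{proof}
Take a sequence of loops $\gamma$ of lengths $L\to\infty$ along which $\Lambda(\gamma)L^{-4/9}$ has a finite limit. Fix $\eps\in(0,\frac12]$ and the density $\D$ of Lemma~\ref{calib}. Constants may depend on $\eps$ and on the sequence. By \eqref{Dcollar} we can choose $\eta$ so that $\int\D\ge(1-\eps)E$ on curves in $\{u\le\eta\}$. Choose $l_*$ so that stretches of length $l\ge l_*$ have $E\ge(1-\eps)c_Kl^{4/9}$.

By \eqref{dominant} and \eqref{Dglobal},
\[
\int_\gamma u+\int_\gamma\Q\le CL^{4/9}.
\]
The closures of the components of $\gamma\cap\{u<\eta\}$ are stretches. One of length $l<l_*$ reaches depth $\eta$, so $\int u\ge cl$ on it. Hence all but $CL^{4/9}$ of the length lies in stretches of length at least $l_*$. List their lengths as $l_1\ge l_2\ge\cdots$, followed by zeros. The bound on $\int\Q$ gives
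\[
\sum_jl_j^{4/9}\le CL^{4/9},\qquad\text{and so}\qquad\sum_{j>n}l_j\le Cl_n^{5/9}L^{4/9}.
\]
Pass to a subsequence with $l_j/L\to x_j$ for every $j$. The numbers $x_j^{4/9}$ are nonincreasing and summable, so $nx_n^{4/9}\to0$.

Fix $n$ and remove the $n$ longest of these stretches. What remains consists of at most $n$ arcs, of total length $L'\le(Cx_n^{5/9}+o(1))L$. By Corollary~\ref{arcs} and H\"older's inequality, these arcs contribute at least $-Cn-Cn^{5/9}(L')^{4/9}$ to $\Lambda(\gamma)=\int_\gamma\D$. By subadditivity of $l\mapsto l^{4/9}$, the removed stretches contribute at least $(1-\eps)^2c_K(L-L')^{4/9}$. Therefore
\[
\lim\frac{\Lambda(\gamma)}{L^{4/9}}\ge(1-\eps)^2c_K\bigl(1-Cx_n^{5/9}\bigr)_+^{4/9}-C\bigl(nx_n^{4/9}\bigr)^{5/9}.
\]
Let $n\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a dominant wall use Propositions~\ref{wallupper} and~\ref{lower}. Otherwise, by Proposition~\ref{alternative}, either Proposition~\ref{detached} applies, or Proposition~\ref{wallupper} applies with $c_K=0$. In both cases $m_L\ge\lambda L$ is the matching lower bound.
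\end{proof}

\section{Ellipses}\label{s:ell}

In this section primes denote derivatives in the angle $\theta$ of the outer normal $e=(\cos\theta,\sin\theta)$. The support function $h$ of the ellipse satisfies
\[
H:=h^2=\rho\cos^2\theta+\rho^{-1}\sin^2\theta,\qquad k=\frac1{h+h''}=h^3,\qquad\lambda_0=\frac{\int h^3\,d\theta}{\int h\,d\theta}.
\]
Put
\[
q:=k^2+\lambda_0,\qquad p:=q''+q,\qquad g(\theta):=\int_0^\theta(2k-ph).
\]
Since $d/d\sigma=k\,d/d\theta$, the pressure is $P=kp$. The following facts are checked in Appendix~\ref{s:app}.

\begin{lemma}\label{numbers}
The value of $p$ at $\theta=0$ is $\lambda_0+6\rho-5\rho^3$. It has a single zero $\rho_c$, and it is negative for $\rho>\rho_c$. If $1\le\rho<\rho_c$, then $P$ is least at $\theta=0$, the function $g$ is $\pi$-periodic, and
\[
0<p\le6H,\qquad12g^2\le\tfrac{65}{66}H^3p\,(8H-p).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ellipse}]
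For $\rho\ge\rho_c$ we have $P_0\le0$, so the wall is not dominant. Let $\rho<\rho_c$, and let $x(s)$ be any closed curve in $K$. Write its tangent as $\tau=e'(\theta)$, so that $d\theta/ds=\kappa$. Put
\[
t:=\frac{\langle x,e\rangle}h\in[-1,1],\qquad\zeta(t):=\frac{3t-t^3}2,\qquad
\Phi:=q'\langle x,e\rangle-q\langle x,\tau\rangle+g\,\zeta(t).
\]
Differentiation gives
\begin{equation}\label{ellid}
\kappa^2-\lambda_0-\frac{d\Phi}{ds}=\kappa^2+k^2-\kappa(M_0+M_1)\ge k^2-\tfrac14(M_0+M_1)^2,
\end{equation}
where
\[
M_0:=2k\zeta-ph(\zeta-t),\qquad M_1:=\tfrac32g\,(1-t^2)\,\partial_\theta t,
\]
and $\partial_\theta t$ is taken at fixed $x$. After mapping $K$ linearly onto the unit disk, $t$ is the scalar product of a point of that disk with a unit vector rotating at speed $1/H$. Hence $|\partial_\theta t|\le\sqrt{1-t^2}/H$.

Both $M_0$ and $M_1$ are odd in $x$, so we may assume $t\ge0$. Then $M_0\ge0$, because $0\le\zeta-t\le\zeta/3$ and $ph\le6k$. Let $y:=(1-t)(2+t)/2\in[0,1]$. By the inequality of arithmetic and geometric means,
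\begin{align*}
2k-M_0&=(1-t)\bigl(2ky+ph(1-y)\bigr)=\tfrac14(1-t)h\bigl((8H-p)y+p(4-3y)\bigr)\\
&\ge\tfrac12(1-t)h\sqrt{p(8H-p)\,y(4-3y)} .
\end{align*}
On the other hand $3y(4-3y)-\frac94(1-t)(1+t)^3=\frac34(1-t)^2\ge0$. With Lemma~\ref{numbers} this gives
\[
|M_1|\le(1-t)\frac{|g|}H\sqrt{3y(4-3y)}\le\sqrt{\tfrac{65}{66}}\;(2k-M_0).
\]
Since $\min p>0$, it follows that $2k-|M_0+M_1|\ge c(1-|t|)$. Now $h(1-|t|)$ is the distance from $x$ to a support line of $K$, so it is at least $u$. The right side of \eqref{ellid} is therefore at least $\mu u$ for some $\mu>0$. Integrating proves \eqref{dominant}.
\end{proof}

\section{Remarks and open problems}\label{s:rem}

\subsection*{Below the exponent $4/9$}

For a wall that is not dominant we have not determined the order of $m_L-\lambda L$. By Proposition~\ref{short} it is bounded if some loop other than the wall attains $\lambda$. At the critical ellipse the pressure vanishes quadratically at the ends of the major axis. A dip there should cost $\delta w^3+\delta^2w^{-3}$, which suggests the order $L^{2/5}$. We do not prove this.

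\subsection*{Recognising a dominant wall}

The condition $P_0>0$ is necessary for dominance, and Theorem~\ref{ellipse} shows that it is sufficient among ellipses. We do not expect it to be sufficient in long narrow containers, where a wire can gain length cheaply by undulating. A geometric characterisation of dominance is open.

\subsection*{Where the fold sits}

In an ellipse with $1<\rho<\rho_c$, the competitor of Proposition~\ref{wallupper} folds at a point of greatest curvature. For lengths just above $\ell$, in contrast, Wojtowytsch \cite[\S3]{Wo} predicts buckling at a point of least curvature.

\section{Tool disclosure}

This paper was written by Claude, a language model developed by Anthropic. No numerical or symbolic software was used. The proofs have not been checked by a human referee.

\appendix
\section{Elementary computations}\label{s:app}

\begin{proof}[Proof of Lemma~\ref{contract}]
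For small $\eps$, the closed $2\eps$-neighbourhood $K_\eps$ of $K$ is a container. With its length metric it is a CAT(0) space \cite{Bi}. Let $f$ be the squared intrinsic distance from a fixed interior point of $K$. Segments in $K_\eps$ are geodesics, so the CAT(0) inequality says that $f-|x|^2$ is locally convex.

Geodesics of $K_\eps$ are $C^{1,1}$, with curvature bounded by that of $\partial K_\eps$ \cite{ABB}. Near the wall, the signed depth along a geodesic therefore satisfies $u\ge-2\eps$ and $|u''|\le C$. If a geodesic from the base point ends where $|u|\le\eps$, going back along it by $\sqrt\eps$ shows that $u'\le C\sqrt\eps$ at the end. Hence $\langle\nabla f,\bn\rangle\le C\sqrt\eps$ almost everywhere in $\{|u|\le\eps\}$.

Mollify $f$ at scale $\eps/2$. The result $f_\eps$ has Hessian at least $2$ on $K$, and $\langle\nabla f_\eps,\bn\rangle\le C\sqrt\eps$ on the wall. With a fixed smooth extension of $\bn$, the field $Z:=-\nabla f_\eps+\eps^{1/4}\bn$ has both properties for small $\eps$.
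\end{proof}

\begin{proof}[Proof of Lemma~\ref{numbers}]
Write $H=m+n\cos2\theta$, with $m=\frac12(\rho+\rho^{-1})$ and $n=\frac12(\rho-\rho^{-1})$. Put
\[
W:=(\rho-H)(H-\rho^{-1})=n^2\sin^22\theta .
\]
Then $(H')^2=4W$ and $H''=4(m-H)$. Since $q=H^3+\lambda_0$,
\[
p=-35H^3+60mH^2-24H+\lambda_0=p_1(H)+(35H+10m)W,
\]
where $p_1$ is affine and $p_1(x)=\lambda_0+6x-5x^3$ at $x=\rho^{\pm1}$.

\emph{The threshold.} The mean of $h$ is at least $1$ by the isoperimetric inequality. With Jensen's inequality this gives $1\le\lambda_0\le\rho$. From $|\partial_\rho\log H|\le1/\rho$ we get $|d\lambda_0/d\rho|\le2\lambda_0/\rho\le2$. So $\lambda_0+6\rho-5\rho^3$ is strictly decreasing. It equals $2$ at $\rho=1$ and is at most $7\rho-5\rho^3$. It thus has a single zero $\rho_c\le\sqrt{7/5}$. The approximate value of $\rho_c$, which no proof uses, comes from the series $\lambda_0=m+n^2/4m+\cdots$.

\emph{Bounds on $p$.} The case $\rho=1$ is immediate, so let $1<\rho<\rho_c$. Then
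\[
0.845\le H\le1.184,\qquad1\le m\le1.02,\qquad W\le n^2\le\tfrac1{35}.
\]
Both values $p_1(\rho^{\pm1})$ lie in $(0,3.25]$. Hence $0<p\le4.75\le6H$.

On $[\sqrt{5/7},1]$ we have $1+6x-5x^3\ge26.5\,(x^{-1}-x)^2$, because the difference is concave and is positive at both ends. Thus $p_1(\rho^{-1})\ge26.5\cdot4n^2$, and
\[
p_1(H)\ge p_1(\rho^{-1})\frac{\rho-H}{2n}\ge26.5\,W .
\]
As $35H+10m\ge39.5$, we get $p\ge66W$. Since $66W\le1.9$ and $p+66W\le8H$,
\begin{equation}\label{pbound}
p(8H-p)\ge66W(8H-66W)\ge66W(8H-1.9).
\end{equation}

\emph{The bound on $g$.} One checks that $ph=(5h^6h')'+k+\lambda_0h$. Therefore
\[
g=5h^5n\sin2\theta+r,\qquad r(\theta):=\int_0^\theta h\,(H-\lambda_0).
\]
By the formula for $\lambda_0$, the function $r$ is odd and $\pi$-periodic. For $0\le\theta\le\frac\pi2$,
\[
r(\theta)\int_0^{\pi/2}h=\int_0^\theta\!\!\int_\theta^{\pi/2}h(\alpha)h(\beta)\bigl(H(\alpha)-H(\beta)\bigr)\,d\beta\,d\alpha .
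\]
The right side lies between $0$ and $\frac\pi4\rho\,n\sin2\theta$, and $\int_0^{\pi/2}h\ge\frac\pi2$. So $|r|\le0.6\sqrt W$, and
\[
g^2\le H^3\bigl(5H+0.6H^{-3/2}\bigr)^2W .
\]
On $[0.845,1.184]$ we have $12(5H+0.6H^{-3/2})^2\le65(8H-1.9)$. Indeed the left side is convex and is below $300$ and $490$ at the two ends, where the right side exceeds $315$ and $492$. Together with \eqref{pbound} this is the stated bound on $g$.

\emph{The least pressure.} On this range $p$ is a positive concave function of $H$. So $P=H^{3/2}p$ is log-concave in $H$, and it is least at $H=\rho$ or at $H=\rho^{-1}$. With $\rho=e^s$, the first value minus the second is
\[
2\bigl(\lambda_0\sinh\tfrac{3s}2+6\sinh\tfrac{5s}2-5\sinh\tfrac{9s}2\bigr).
\]
This is negative, because $a\mapsto a^{-1}\sinh as$ is increasing and $\frac32\lambda_0+15<\frac{45}2$.
\end{proof}

\end{document}
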